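# Gravity and Confinement in the Ising Strip: Exact Phase Boundaries and a Proof of the Critical Point Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two dimensional Ising strip with opposing surface fields and a gravitational field $g$ is treated rigorously. Two phases coexist between $g_\pm=2\sigma(\cos\theta\pm1)/(mL^2)$, where $\sigma$ is the interface tension, $m$ the spontaneous magnetization and $\theta$ the contact angle. The formula is asymptotically exact whenever the width $L$ is large compared with the bulk correlation length, however close $T$ is to $T_c$. Between these boundaries the correlation length along the strip is exponentially large. The top of the coexistence region is proved to obey $T_c-T_{\max}\asymp L^{-1}$ and $g_{\max}\asymp L^{-23/8}$, laws previously supported by scaling arguments and numerical data.

---

A fluid enclosed between two walls a distance $L$ apart has a phase diagram of its own, and its approach to the bulk diagram is a standard test of finite size scaling [1–7]. The usual model is an Ising strip or slab with fields acting on the two boundary layers.

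When the surface fields are *parallel*, coexistence moves to a bulk field of order $1/L$. Its end point is displaced from the bulk critical point by $L^{-y_T}$ in temperature and $L^{-y_H}$ in field [1]. In two dimensions $y_T=1$ and $y_H=15/8$.

*Opposing* fields behave differently. Parry and Evans [2] found that coexistence then ends near the wetting temperature $T_w$, which may lie far below $T_c$. In two dimensions the single wall was solved by Abraham [3], and the strip by Maciołek and Stecki [4].

Rogiers and Indekeu [5] added gravity. On an $L\times\infty$ strip their model is

$$
H=-J\sum_{\langle xy\rangle}s_xs_y+h_1\sum_j\big(s_{(1,j)}-s_{(L,j)}\big)+g\sum_j\sum_{i=1}^L(2i-1-L)\,s_{(i,j)} . \tag{1}
$$

In mean field theory they found that gravity brings coexistence back up to $T_c$. Carlon and Drzewiński [6,7] confirmed this by density matrix renormalization for $L\le100$. Their data for the highest point of the coexistence region support

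$$
T_c-T_{\max}\sim L^{-y_T},\qquad g_{\max}\sim L^{-(1+y_H)} , \tag{2}
$$

where the second law comes from a scaling hypothesis of van Leeuwen and Sengers [8]. At fixed weak $h_1$ the exponent $23/8$ was beyond numerical reach, and the phase boundaries were given in closed form only at $T=0$. The rigorous study of gravity in Ref. [9] concerns fixed magnetization and fields that compete with the bulk free energy. We know of no earlier proof of (2).

In this Letter we determine the phase boundaries of (1) for $0<h_1\le J$, uniformly up to the critical region, and we prove (2).

The method combines the free fermion solution at $g=0$ with a coarse graining of the random cluster representation in the manner of Pisztora [10]. That a weak field acts on kinks as a classical potential is an idea going back to McCoy and Wu [11]. Here it is established with errors that remain small as $T\to T_c$.

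The ground state indicates what to expect. For even $L$ the competing rows are a uniform row, a central step oriented as the walls prefer, and the reversed step. Measured from a uniform row between identical walls, their energies are $2h_1$, $2J+gL^2/2$ and $2J+4h_1-gL^2/2$. The uniform rows win for $|gL^2/4-h_1|<J$ [6].

For $0<T<T_c$ put $K=J/T$ and $h=h_1/T$. The interface tension $\tau=\sigma/T$ and the magnetization are

$$
\tau=2K+\ln\tanh K\asymp T_c-T,\qquad m=(1-\sinh^{-4}2K)^{1/8}\asymp\tau^{1/8},
$$

where $\asymp$ means equality up to bounded factors near $T_c$. We set $\tau=m=0$ for $T\ge T_c$. Let $W=e^\tau(1-\sinh^2h/\sinh^2K)$. The excess wall tension $\tau_w$ of the unfavored phase [3] equals $\tau$ if $W\le1$ (complete wetting). For $W>1$ it is given by

$$
\cosh\tau_w=\cosh\tau+1-\tfrac12(W+W^{-1}).
$$

The reduced variables are

$$
\omega=\cos\theta=\frac{\tau_w}{\tau},\qquad G=\frac{mgL^2}{2T\tau}.
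$$

A strip has no true transition, so a criterion for coexistence is needed. Let $S_j=\sum_is_{(i,j)}$ and $x_i=(2i-1-L)/L$, and define

$$
\mu_j=\frac{S_j}{mL},\qquad \nu_j=\frac{2}{mL}\sum_ix_is_{(i,j)},\qquad Q_N=\frac{\langle S_0S_N\rangle}{L^2(m^2+L^{-1/4})}.
$$

The uniform profiles have $(\mu,\nu)=(\pm1,0)$, and the two central steps have $(0,\pm1)$. Reflection combined with spin reversal gives $\langle S_j\rangle=0$. Thus $Q_N$ measures whether a spontaneously chosen phase persists over a length $N$. The term $L^{-1/4}$ keeps it meaningful at $T_c$.

Let $\lambda_0>\lambda_1$ be the leading eigenvalues of the transfer matrix, and $\xi_\parallel=1/\ln(\lambda_0/\lambda_1)$. Let $\lambda_{++}$ be the leading eigenvalue for identical walls at $g=0$. Throughout, $T\ge T_0$ for an arbitrary fixed $T_0\in(0,T_c)$.

**Theorem 1.** *Take any sequence of strips with $T<T_c$, $0<h_1\le J$ and $\tau L\to\infty$, along which $G$ and $\omega$ converge and $\lim\omega>0$. Denote the limits by the same letters. Then*

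$$
\tau^{-1}\ln(\lambda_{++}/\lambda_0)\to e_0=\min\{\omega,\ 1+G,\ 1+2\omega-G\}. \tag{3}
$$

*(a) If $|G-\omega|<1$, the law of $(\mu_j,\nu_j)$ converges to the equal mixture of $(1,0)$ and $(-1,0)$. For each $\delta>0$ there is $c=c(\delta,G,\omega,T_0)>0$ such that eventually $Q_N\ge1-\delta$ for all $N\le Le^{c\tau L}$. In particular $\xi_\parallel\ge Le^{c\tau L}$ for some $c>0$.*

*(b) In probability, $(\mu_j,\nu_j)\to(0,1)$ if $G<\omega-1$, and $(\mu_j,\nu_j)\to(0,-1)$ if $G>\omega+1$. In both cases $\sup_NQ_N\to0$.*

The phase boundaries are therefore

$$
g_\pm=\frac{2T(\tau_w\pm\tau)}{mL^2}. \tag{4}
$$

Above $T_w$ the window is $0<g<4\sigma/(mL^2)$, and it stays open for every $T<T_c$.

**Theorem 2.** *Fix $0<h_1\le J$ and a sufficiently large integer $A$. Let $\mathcal C_L$ be the set of $(g,T)$ with $Q_{AL}\ge1/2$, and $T_{\max}$ the supremum of $T$ over $\mathcal C_L$. There are constants $c_1,\dots,c_4>0$ such that, for large $L$,*

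$$
c_1/L\le T_c-T_{\max}\le c_2/L ,
$$

*and every point of $\mathcal C_L$ with $T\ge T_c-c_2/L$ satisfies*

$$
c_3L^{-23/8}\le g\le c_4L^{-23/8}.
$$

Below, $c$ and $C$ are positive constants that depend only on quantities held fixed. Besides the Griffiths and FKG inequalities and the random cluster representation [12], we use two published inputs.

The first is due to Ding, Song and Sun [13]. For a ferromagnet in arbitrary external fields,

$$
0\le\langle s_xs_y\rangle-\langle s_x\rangle\langle s_y\rangle\le\langle s_xs_y\rangle_{\text{zero field, free}} . \tag{5}
$$

Moreover, the difference $\langle s_x\rangle^+-\langle s_x\rangle^-$ between plus and minus boundary conditions is largest in zero field.

The second concerns the random cluster model at $T_0\le T\le T_c$. Put $m_r=[\tau+1/(r+1)]^{1/8}$. Consider a box of size $r$, with any boundary condition imposed at a distance comparable to $r$.

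- **(i)** For fixed $\delta>0$, the probability that a dual path of diameter $\delta r$ meets the box tends to zero as $\tau r\to\infty$.
- **(ii)** A rectangle of size $r$ and fixed aspect ratio is crossed by a dual path with probability at least $e^{-C(1+\tau r)}$.
- **(iii)** The center of the box is connected to its boundary with probability at most $Cm_r$.

These follow from Ref. [14], where the characteristic length is shown to be comparable to the correlation length, here of order $1/\tau$. Beyond that length dual connections decay exponentially. Below it, crossing and one-arm probabilities are comparable to their critical values [15]. For (ii) one glues $O(1+\tau r)$ short crossings by FKG. By (iii), the right side of (5) is at most $Cm_{|x-y|}^2$, and in zero field $|\langle s_x\rangle|\le Cm_r$ at distance $r$ from all boundaries.

We begin the proof of Theorem 1 with the spectrum at $g=0$. It is known [4], but we need it in a form that is uniform in $T$.

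Replace the surface fields by couplings $h$ to two extra spins, $s_0$ and $s_{L+1}=+1$, common to all rows. Opposing walls are the sector $s_0=-1$, and identical walls the sector $s_0=+1$. The transfer matrix is

$$
\mathcal T\propto V^{1/2}\exp\Big(K^*\sum_{i=1}^L\sigma^x_i\Big)V^{1/2},\qquad V=\exp\Big(\sum_{i=0}^LK_i\sigma_i^z\sigma_{i+1}^z\Big),
$$

where $\tanh K^*=e^{-2K}$, $K_0=K_L=h$, and $K_i=K$ otherwise. We divide it by $\lambda_{++}$, so that $\|\mathcal T\|=1$. With gravity it becomes $\mathcal T_g=e^{-\tau G\nu/2}\,\mathcal T\,e^{-\tau G\nu/2}$.

For $0\le i\le L$, the Majorana operators

$$
\gamma_i=\sigma^x_0\cdots\sigma^x_{i-1}\sigma^y_i,\qquad \gamma_i'=\sigma^x_0\cdots\sigma^x_i\sigma^z_{i+1}
$$

satisfy $\sigma_i^z\sigma_{i+1}^z=\mathrm i\gamma_i\gamma_i'$ and $\sigma^x_i=\mathrm i\gamma'_{i-1}\gamma_i$. Hence [16] $\mathcal T$ describes free fermions with energies $\varepsilon_1\le\dots\le\varepsilon_{L+1}$. Their vacuum $|0\rangle$ is the Perron vector of the sector $s_0=+1$. Each Majorana operator flips $s_0$, so opposing walls correspond to odd fermion number.

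For real $w$, the operator $\gamma(w)=\sum_iw_i\gamma_i$ has norm $\|w\|$. Since $|0\rangle$ is real and $\gamma_i\gamma_k$ is real antisymmetric for $i\ne k$, the map $w\mapsto|w\rangle=\gamma(w)|0\rangle$ is an isometry onto the one-fermion space. Conjugating $\gamma_i$ by the three factors of $\mathcal T^{\pm1}$ shows that on this space $\mathcal T=e^{-\varepsilon}$, where $\cosh\varepsilon=\mathcal J$ is symmetric and tridiagonal. Its entries are $\mathcal J_{ii}=\cosh\tau+1$ and $\mathcal J_{i,i+1}=-1/2$, except for

$$
\begin{aligned}
\mathcal J_{00}&=1+(1+\coth2K)\sinh^2h, & \mathcal J_{01}&=-\frac{\sinh h}{2\sinh K},\\
\mathcal J_{LL}&=-1+(1+\coth2K)\cosh^2h, & \mathcal J_{L-1,L}&=-\frac{\cosh h}{2\cosh K}.
\end{aligned}
$$

In the interior an eigenvector is a combination of $z^{\pm i}$, with $\cosh\varepsilon=\cosh\tau+1-(z+z^{-1})/2$. Put $r_0=e^{-2K}\tanh K$. A pure power of the distance from a wall satisfies the boundary equations if $(1-Wz)(1-e^{-\tau}z)=0$ on the left, and if $(1-Wz)(1-r_0z)=0$ on the right. Matching the two walls gives, for $z\neq\pm1$,

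$$
z^{2L}B_W(z)^2B_{e^{-\tau}}(z)B_{r_0}(z)=1,\qquad B_t(z)=\frac{z-t}{1-tz}. \tag{6}
$$

**Lemma 1.** *Along the sequence, $\varepsilon_1\ge\tau_w-o(\tau)$ and $\varepsilon_3\ge\tau$. For fixed $\delta>0$, a mode with $\varepsilon\le(1-\delta)\tau$ has vanishing weight farther than $\delta L$ from the walls. There are real unit vectors supported within $\delta L$ of the left wall, the right wall and the center, with mean energies at most $\tau_w$, $\tau_w$ and $\tau$, up to $o(\tau)$.*

*Proof.* Deleting the sites $0$ and $L$ from $\mathcal J$ leaves a spectrum above $\cosh\tau$, so interlacing gives $\varepsilon_3\ge\tau$.

A level below $\tau$ has $z=e^{-q}$ with $0<q\le\tau$. Since $|B_t(z)|\le1$ for $0\le t\le1$, Eq. (6) requires $W>1$ and $|1-Wz|\le z^L(W-z)$. If $q>\ln W$, this implies $q-\ln W\le Cqe^{-qL}\le C/L$. Hence $\cosh\varepsilon\ge\cosh\tau_w-C\tau/L$, which gives the bound on $\varepsilon_1$. If $\varepsilon\le(1-\delta)\tau$, then $qL\ge c\tau L\to\infty$, and any combination of $z^i$ and $z^{L-i}$ concentrates at the walls.

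For the trial vectors, take the constant bulk solution $\phi$. At a wall with $W>1$, take instead the solution that decays as $W^{-i}$. Multiply by a piecewise linear cutoff $\chi$ of range $\delta L$. If $\cosh\varepsilon$ is the eigenvalue belonging to $\phi$, then

$$
\langle\chi\phi,(\mathcal J-\cosh\varepsilon)\chi\phi\rangle=\sum_i|\mathcal J_{i,i+1}|\phi_i\phi_{i+1}(\chi_i-\chi_{i+1})^2\le\frac{C\|\chi\phi\|^2}{(\delta L)^2}.
$$

By concavity of $\operatorname{arccosh}$, the mean energy exceeds $\varepsilon$ by at most $C/(\delta L)=o(\tau)$. ∎

We next control gravity on a slab of rows $0,\dots,M$, where $M=\lceil\kappa/\tau\rceil$ and $\kappa\ge1$ is fixed. Let $\mathsf E$ be the expectation at $g=0$ given the two end rows $s,s'$. Put $\rho_j=m_{\min(j,M-j)}/m$. The average of $\rho_j^2$ over $j$ is bounded, because $r^{-1/4}$ is integrable at the origin.

Suppose $\tau L\ge1$. For $X=(mL)^{-1}\sum_if_is_{(i,j)}$ and $\|f\|^2=L^{-1}\sum_if_i^2$, we have

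$$
\mathsf EX^2\le C\rho_j^2\|f\|^2,\qquad \ln\mathsf Ee^{tX}\le C\big(|t|\rho_j\|f\|+t^2\|f\|^2\big), \tag{7}
$$

uniformly in $s,s'$. Indeed, (iii) gives $|\mathsf EX|\le C\rho_j\|f\|$. The second derivative of $\ln\mathsf Ee^{tX}$ is a variance in an external field. By (5) it is at most $C(mL)^{-2}\sum_{i,k}|f_if_k|m_{|i-k|}^2\le C\|f\|^2$.

The kernel of $\mathcal T_g^M$ is $\mathcal T^M(s,s')\,\mathsf Ee^Y$, where $Y=-\tau G\sum_j\nu_j$ and the end rows have weight $1/2$. For bounded $G$ and $t$, Eq. (7) and Hölder's inequality give

$$
\mathsf Ee^{tY}\le C,\qquad \mathsf EY^2\le CG^2 . \tag{8}
$$

For a function $X\ge0$ of the slab, let $\|X\|_*$ be the operator norm of the kernel $\mathcal T^M(s,s')\,\mathsf EX$. This norm is monotone and subadditive, and it satisfies

$$
\|X\|_*\le\sup_{s,s'}\mathsf EX,\qquad \|XX'\|_*^2\le\|X^2\|_*\|X'^2\|_* .
$$

If an event $\mathcal E$ is invariant under exchange of the two ends of the slab, its kernel is symmetric and nonnegative. The Perron–Frobenius theorem then gives a chessboard bound (compare [17]):

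$$
\|1_{\mathcal E}\|_*\le\limsup_{k\to\infty}\mathsf P(\mathcal E\text{ occurs in each of }k\text{ consecutive slabs})^{1/k}. \tag{9}
$$

Here $\mathsf P$ is the $g=0$ measure on a strip of $k$ slabs with free ends and with $s_0$ summed over. The events to which we apply (9) are invariant under global spin reversal. We may therefore sum over $s_{L+1}$ too, and obtain the spins by giving independent fair signs to the random clusters.

Let $R=pM$ with a fixed integer $p$. Choose $n=\lfloor L/R\rfloor-6$ consecutive intervals $I_a$ of $R$ sites, at distance at least $3R$ from the walls. Set

$$
u_{a,j}=\frac1{mR}\sum_{i\in I_a}s_{(i,j)},\qquad b_{a,j}=\operatorname{sgn}u_{a,j},
$$

$$
\tilde\mu_j=\frac1n\sum_ab_{a,j},\qquad\tilde\nu_j=\frac2n\sum_a\frac{2a-1-n}{n}\,b_{a,j}.
$$

Among profiles with given $\tilde\mu$, a single step maximizes $|\tilde\nu|$, so $|\tilde\nu|\le1-\tilde\mu^2$. The squares $I_a\times[kR,(k+1)R)$ are called blocks. From now on, $o(1)$ denotes a quantity whose upper limit along the sequence tends to zero as $p\to\infty$, with $\kappa$ fixed.

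**Lemma 2.** *Let $0<\eta<1$, and mark some rows, at least one through each block. For large $\tau R$, the blocks at distance at least $3R$ from the ends of the strip can be declared good or bad so that the following holds.*

- *A good block carries a sign, and adjacent good blocks carry the same sign.*
- *On all but a fraction $\eta$ of the marked rows of a good block, $u_{a,j}$ is within $\eta$ of that sign.*
- *Under $\mathsf P$, any $k$ given blocks are all bad with probability at most $\eta^k$.*

*Proof.* Condition on all bonds outside the square of side $7R$ concentric with the block. By (i), with probability $1-o(1)$ no dual path of diameter $R/2$ meets the concentric square of side $3R$. By planar duality, exactly one cluster of diameter at least $R/2$ then meets this square. Let $\chi$ be its sign, and put $\chi=0$ if the event fails. Adjacent blocks with $\chi\ne0$ share this cluster.

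Under any boundary condition, the probability that a site is connected to distance $r$ is $m$ times a factor that tends to one as $\tau r\to\infty$. For the lower bound, condition on the outermost open circuit between the radii $r$ and $2r$, which exists with high probability by (i). The measure inside it is wired and dominates the infinite volume measure. For the upper bound, work in infinite volume. With high probability the outermost open circuit between the radii $r/2$ and $r$ exists and belongs to the infinite cluster. Given this, the site is joined to the circuit with at least the wired probability of reaching distance $r$.

The lower bound and FKG give $\langle s_x\chi\rangle\ge(1-o(1))m$ for $x$ in the block. The upper bound gives $\langle s_xs_y\rangle\le(1+o(1))m^2$ for large $\tau|x-y|$. Closer pairs contribute $o(1)$ to $\langle u_{a,j}^2\rangle$ by (iii). Hence $\langle(u_{a,j}-\chi)^2\rangle=o(1)$.

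Call the block good if $\chi\ne0$ and the condition on marked rows holds. By Markov's inequality, it is bad with conditional probability at most $\eta^{64}$ for large $\tau R$. Given all bonds, goodness depends only on the bonds in the $7R$ square and on the signs, relative to $\chi$, of the small clusters meeting the block. These relative signs are independent for blocks whose $7R$ squares are disjoint. Any $k$ blocks include $k/64$ such blocks, and successive conditioning completes the proof. ∎

**Lemma 3.** *Uniformly in $0\le j\le M$,*

$$
\big\|\,|\mu_j-\tilde\mu_0|+|\nu_j-\tilde\nu_0|\,\big\|_*\le\rho_j\,o(1). \tag{10}
$$

*Consequently,*

$$
\big\|\mathcal T_g^M-e^{-\tau MG\tilde\nu}\,\mathcal T^M\big\|=o(1). \tag{11}
$$

*Proof.* Fix $0<\delta<1$. Say that $a$ fails in a slab unless $u_{a,0}$, $u_{a,j}$, $u_{a,M-j}$ and $u_{a,M}$ all lie within $\delta$ of a common sign. Let $\mathcal E$ be the event that more than $\delta n$ indices fail.

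Mark the rows congruent to $0,\pm j$ modulo $M$. Among the $p$ slabs of a good block, at most $6\eta p+1$ fail. This is at most $\delta p/2$ for small $\eta$ and large $p$. If $\mathcal E$ occurs in all slabs, a fraction $\delta/2$ of the blocks must therefore be bad, apart from end effects. Lemma 2 and (9) give

$$
\|1_{\mathcal E}\|_*\le(2\eta^{\delta/2})^{n/p},
$$

which tends to zero along the sequence when $\eta$ is small.

With $v^2=n^{-1}\sum_au_{a,j}^2$, the Cauchy–Schwarz inequality yields

$$
n^{-1}\sum_a|u_{a,j}-b_{a,0}|\le\delta+(\sqrt\delta+1_{\mathcal E})(1+v).
$$

By (7), with $R$ in place of $L$, we have $\mathsf Ev^2\le C\rho_j^2$. As $\delta$ is arbitrary, the left side has norm $\rho_j\,o(1)$. Replacing $\mu_j$ and $\nu_j$ by the corresponding averages of the $u_{a,j}$ changes the weights $f_i$ by $O(n^{-1/2})$ in norm. This is negligible by (7), and (10) follows.

Averaging over $j$ gives $\|\,|Y-Y'|\,\|_*=o(1)$ for $Y'=-\tau MG\tilde\nu_0$. Finally, $|e^Y-e^{Y'}|\le|Y-Y'|^{1/2}(e^Y+e^{Y'})$. Cauchy–Schwarz and (8) now give (11). ∎

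The coarse grained spins act on a fermion as they would on a classical kink at $y_i=2i/L-1$.

**Lemma 4.** *For every continuous function $\Phi$ on $[-1,1]^2$,*

$$
\big\|\,\Phi(\tilde\mu,\tilde\nu)|w\rangle-|\Phi(-y,1-y^2)\,w\rangle\,\big\|\le o(1)\,\|w\| . \tag{12}
$$

*Proof.* Mark the multiples of $R$. In a long strip $\mathsf P$ converges to the vacuum measure, so Lemma 2 gives $\langle0|b_a\mathcal T^Rb_a|0\rangle\ge1-o(1)$. The gap in the sector $s_0=+1$ is $\varepsilon_1+\varepsilon_2\ge c\tau$. Hence the same matrix element is at most $\langle0|b_a|0\rangle^2+e^{-c\tau R}$. Since $\langle0|b_a|0\rangle\ge0$ by FKG, we obtain

$$
\|(b_a-1)|0\rangle\|=o(1). \tag{13}
$$

The operator $\gamma_i$ flips the spins $0,\dots,i$. As $b_a$ is odd in the spins of $I_a$, it commutes with $\gamma_i$ for $i$ to the left of $I_a$ and anticommutes for $i$ to the right. By (13), $b_a$ multiplies $w$ by these signs, with an error at most $2\|w1_{I_a}\|+o(1)\|w\|$.

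Now average over $a$, using $n^{-1}\sum_a\|w1_{I_a}\|\le n^{-1/2}\|w\|$. This proves (12) for $\tilde\mu$ and $\tilde\nu$. Polynomials follow by iteration, and continuous functions by uniform approximation. ∎

We can now locate the top of the spectrum. Let $\mathcal U$ be $\mathcal T_g^M$ restricted to $s_0=-1$, so that $\|\mathcal U\|=(\lambda_0/\lambda_{++})^M$. On the domain $|\nu|\le1-\mu^2$ define

$$
e(\mu,\nu)=G\nu+\begin{cases}\omega&\text{at }(\pm1,0),\\ 1&\text{on the rest of the arc }\nu=1-\mu^2,\\ 1+2\omega&\text{elsewhere.}\end{cases}
$$

This function is lower semicontinuous and has minimum $e_0$. In cases (a) and (b), its minimizers are exactly the points listed in Theorem 1. We claim that, for continuous $0\le F\le1$,

$$
\|F(\tilde\mu,\tilde\nu)\,\mathcal U\|\le4\exp\Big(-\tau M\inf_{\operatorname{supp}F}e\Big)+o(1),\qquad \|\mathcal U\|\ge e^{-\tau Me_0}-o(1). \tag{14}
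$$

By (11), the first bound concerns $\Phi\mathcal T^M$ with $\Phi=Fe^{-\tau MG\tilde\nu}$. Split the odd sector into four parts, and apply Lemma 1 to each.

- States with three or more fermions have energy at least $\tau(1+2\omega)-o(\tau)$. On them we bound $\Phi$ by its supremum.
- One-fermion states orthogonal to the two lowest modes have energy at least $\tau$. By (12), only the values of $\Phi$ on the arc matter.
- Each of the two lowest modes has energy at least $\tau\omega-o(\tau)$. Along subsequences, either its energy is $\tau-o(\tau)$ or more, or it concentrates at the walls, where $\Phi$ acts as $\Phi(\pm1,0)$.

Each of the four parts contributes at most the exponential in (14), up to $o(1)$.

For the second bound, let $w_l,w_r,w_c$ be the trial vectors of Lemma 1. Consider the unit vectors

$$
|w_l\rangle,\qquad|w_c\rangle,\qquad\gamma(w_l)\gamma(w_c)\gamma(w_r)|0\rangle .
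$$

The supports are disjoint, so the last one is a three-fermion state. The mean energies are at most $\tau\omega$, $\tau$ and $\tau(1+2\omega)$, up to $o(\tau)$. By the commutation rules and (13), the three states are eigenvectors of $\tilde\nu$ with eigenvalues $0$, $1$ and $-1$, up to errors $O(\delta)+o(1)$. Insert them in (11), apply Jensen's inequality to $\mathcal T^M$, and let $\delta\to0$. This proves (14).

Taking $F=1$ and then $\kappa\to\infty$ gives (3).

Let $\psi$ be the normalized Perron vector of $\mathcal U$, whose square is the law of a row. Then $\|F\psi\|\le\|F\mathcal U\|/\|\mathcal U\|$. By (14), this is as small as we wish for large $\kappa$ and $p$, provided the support of $F$ avoids the minimizers of $e$. So $(\tilde\mu,\tilde\nu)$ concentrates on the minimizers.

To return to the true observables, note that a slab function $X\ge0$ has expectation at most

$$
\|Xe^Y\|_*/\|\mathcal U\|\le C\|X^2\|_*^{1/2}
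$$

in the strip with gravity. Take $j=\lfloor M/2\rfloor$, for which $\rho_j\le C$. By (10), $(\mu_j,\nu_j)$ is close in probability to $(\tilde\mu_0,\tilde\nu_0)$. By (7), $\mu_j$ has bounded exponential moments. Together with translation invariance and the reflection symmetry, this proves (b) and the first statement of (a).

It remains to show that the phase persists in case (a). Let $\Pi$ project on $|\tilde\mu|\le1/2$. By (14), we can fix $\kappa$ and $p$ so that $\|\Pi\mathcal U\|\le\|\mathcal U\|/2$. Sample the rows at multiples of $R$. The probability that $k$ consecutive samples have $|\tilde\mu|\le1/2$ is then at most $2^{1-k}$. Thus a slow change of phase is rare.

For a fast change, let $\mathcal F$ be the event $|\tilde\mu_{kR}-\tilde\mu_0|\ge1$, where $1\le k\le n$. Mark the multiples of $R$, and consider the rectangle of $n\times(k+1)$ blocks. On $\mathcal F$ we have $b_{a,0}\ne b_{a,kR}$ in at least $n/2$ columns. The two end blocks of such a column are not joined by good blocks. By duality the column meets a cluster of bad blocks, with diagonal adjacency allowed, that touches the boundary of the rectangle.

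The union of these clusters therefore has $l\ge n/2$ blocks, and there are at most $C^{l+n}$ possible unions of size $l$. For small $\eta$,

$$
\sum_{l\ge n/2}C^{l+n}\eta^l\le e^{-4n}.
$$

Use (9) for slabs of height $kR$, and keep every second slab so that the rectangles are disjoint. This gives $\|1_{\mathcal F}\|_*\le e^{-2n}$. Restoring gravity by Cauchy–Schwarz, (8) and (3), we find that $\mathcal F$ has probability at most $e^{-n+C\tau Rk}$. This is at most $e^{-n/2}$ for $k\le\alpha n$, with a fixed small $\alpha>0$.

A passage from $\tilde\mu>1/2$ to $\tilde\mu<-1/2$, or back, either takes at most $\alpha n$ steps or contains a long run with $|\tilde\mu|\le1/2$. Within $N$ rows its probability is at most

$$
(N/R)\big(2^{2-\alpha n}+ne^{-n/2}\big).
$$

Since $n\asymp\tau L$, this tends to zero for $N\le2Le^{c\tau L}$ with $c$ small. Given $\delta$, choose $\kappa$ and $p$ large enough that $|\tilde\mu|$ is close to $1$, and $\mu_j$ close to $\tilde\mu_0$, with high probability. Then $\langle\mu_0\mu_N\rangle\ge1-\delta/2$ for such $N$ divisible by $R$.

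Positivity of the transfer matrix makes this correlation nonincreasing in $N$. Also $L^{-1/4}/m^2\to0$, so the bound on $Q_N$ follows. The inequality $\langle\mu_0\mu_N\rangle\le\langle\mu_0^2\rangle e^{-N/\xi_\parallel}$ gives the bound on $\xi_\parallel$. Theorem 1 is proved.

We turn to Theorem 2, starting with the shift in temperature. Since $\langle S_j\rangle=0$, inequality (5) bounds $\langle S_0S_N\rangle$ by its value in the free strip with no fields. For $T>T_c$, Griffiths' inequality reduces the bound to $T_c$.

In the free strip, (iii) gives $\langle S_0^2\rangle\le CL^2m_L^2$. By (ii), each segment of length $3L$ contains a dual path from wall to wall with conditional probability at least $e^{-C(1+\tau L)}$. Correlations therefore decay at a rate at least $ce^{-C\tau L}/L$. Since $\langle S_0S_N\rangle$ is a positive combination of exponentials in $N$, we obtain, for all $g$,

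$$
Q_N\le C\exp\big(-c\,e^{-C\tau L}N/L\big). \tag{15}
$$

For large $A$, every point of $\mathcal C_L$ thus has $\tau L\ge c\ln A\ge1$.

Conversely, for fixed $h_1>0$ we have $W\le1-c$ near $T_c$, and so $\omega=1$. Apply Theorem 1(a) with $G=1$ and $\delta=1/4$. As it holds along every sequence, there are $c$ and $\Lambda$ such that $Q_N\ge3/4$ whenever $\tau L\ge\Lambda$ and $N\le Le^{c\tau L}$. Hence $\mathcal C_L$ contains a point with $T=T_c-c_2/L$, where $c_2$ is a large multiple of $\ln A$. This proves the bounds on $T_{\max}$.

In what follows $1\le\tau L\le C\ln A$. In this range $g\asymp G\tau^{7/8}L^{-2}\asymp GL^{-23/8}$. It suffices to show that $G$ lies between two positive constants on $\mathcal C_L$.

We use a monotonicity property due to Lebowitz [18]. Let $(t_x,q_x)$ take the values $(\pm1,0)$ and $(0,\pm1)$. Suppose that the $t$'s interact ferromagnetically among themselves, and likewise the $q$'s, in nonnegative fields and with arbitrary single site weights for $t_x^2$. Then $\langle t_x\rangle$ and $\langle t_xt_y\rangle$ are nonincreasing in each field acting on a $q_z$.

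To see this, condition on the set $\Omega$ where $t\ne0$. The two systems become independent ferromagnets on $\Omega$ and its complement. By Griffiths' inequalities, the law of $\Omega$ satisfies the FKG condition, the $t$ correlations increase with $\Omega$, and the mean of $q_z$ decreases. The relevant covariances are therefore nonpositive.

For $g\le0$, fold the strip [19] by setting

$$
t=\tfrac12\big(s_{(L+1-i,j)}+s_{(i,j)}\big),\qquad q=\tfrac12\big(s_{(L+1-i,j)}-s_{(i,j)}\big),\qquad i\le(L+1)/2 .
$$

Gravity and the surface fields act on $q$ with the same sign. The central bond gives a weight for $t^2$, and for odd $L$ the central column has $q=0$. As $S_j$ is a positive combination of the $t$'s,

$$
Q_N(g)\le Q_N(0)\qquad\text{for } g\le0. \tag{16}
$$

Next consider small $G$. For $W\le1-c$, put $z=e^{\mathrm ik}$ in (6). The phase of the left side increases from $0$ to $2\pi(L+2)$ on $[0,\pi]$, which accounts for all $L+1$ levels. Its derivative lies between $2L$ and $2L+C/\tau\le CL$. The first two roots therefore satisfy $k_2\le2\pi/L$ and $k_2-k_1\ge c/L$. It follows that $\varepsilon_2\le C\tau$ and $\varepsilon_2-\varepsilon_1\ge c/(\tau L^2)$.

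With $\kappa=1$, the two leading eigenvalues of $\mathcal T^M$ in the odd sector differ by at least $c/(\tau L)^2$. By (8), $\|\mathcal T_g^M-\mathcal T^M\|\le C|G|$ for $|G|\le1$. The gap therefore survives for $|G|\le c'/(\tau L)^2$, and there $\xi_\parallel\le C\tau L^2$. Using (15) at $N=0$, we get

$$
Q_{AL}\le Ce^{-cA/\ln A}<1/2
$$

for large $A$. Together with (16), this shows that $G\ge c/(\ln A)^2$ on $\mathcal C_L$ in the range considered.

Finally consider large $G$. Let $\langle\cdot\rangle^\pm$ denote the expectation with the rows $-L$ and $L$ both fixed to plus, or both to minus. Conditioning around the rows $0$ and $AL$, and using FKG and the reflection symmetry, gives

$$
\langle S_0S_{AL}\rangle\le\big(\langle S_0\rangle^+\big)^2,\qquad \langle S_0\rangle^+=\tfrac12\sum_i\big(\langle s_{(i,0)}\rangle^+-\langle s_{(i,0)}\rangle^-\big).
$$

Put $\ell=\lfloor\delta L\rfloor$. The columns within $4\ell$ of a wall or of the center contribute at most $CmL\delta^{7/8}$, by the second inequality of Ref. [13] and (iii).

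Cover the other columns by squares $\Lambda$ of side $\ell$. In the concentric square $\Lambda'$ of side $3\ell$, the field has one sign and modulus at least $\bar h=g\ell/T$. By symmetry we may take it positive. Let $D(h')$ be the sum over $x\in\Lambda$ of $\langle s_x\rangle^+-\langle s_x\rangle^-$, now with boundary conditions on $\Lambda'$, a field $h'$ in $\Lambda$, and no field elsewhere.

Apply the monotonicity property to the half difference $t$ and the half sum $q$ of two copies with opposite boundary conditions. It shows that $D$ is nonincreasing, and that $D(\bar h)$ bounds the same sum in the actual field. We integrate over the field, as is done for random fields in Ref. [20]:

$$
\bar hD(\bar h)\le\int_0^\infty D(h')\,dh'=\ln\frac{Z_{++}}{Z_{+-}}\le C(1+\tau\ell).
$$

Here $Z_{+\pm}$ are the partition functions of the annulus $\Lambda'\setminus\Lambda$ with equal and opposite boundary spins. Their ratio $Z_{+-}/Z_{++}$ is the probability of a separating dual circuit in the wired annulus, so the last step is (ii).

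Average over the $\ell$ vertical positions of $\Lambda$ that contain row $0$, and sum over the $O(1/\delta)$ horizontal positions. Since $\bar h=2\tau G\ell/(mL^2)$ and $\tau L\ge1$, this yields

$$
\langle S_0\rangle^+\le CmL\big(\delta^{7/8}+\delta^{-3}/G\big).
$$

Choosing $\delta$ small and then $G$ large makes $Q_{AL}<1/2$. Thus $G$ is bounded above on $\mathcal C_L$, and Theorem 2 is proved.

In conclusion, gravity restores coexistence between opposing walls at every $T<T_c$. The boundaries (4) hold whenever $(T_c-T)L$ is large, and the region closes at a distance of order $1/L$ from $T_c$. The exponent $23/8=2+1-1/8$ arises from the factor $\sigma/(mL^2)$ at $\tau\asymp1/L$, and it holds for every fixed $0<h_1\le J$, however weak.

For $h_1^2\ll\tau$ one has $\tau_w\propto h_1\tau^{1/2}$. Formally setting $\tau\sim1/L$ in the midpoint of (4) then gives $L^{-19/8}$, the crossover law reported in Ref. [7]. This last observation is heuristic.

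We have defined the pseudocritical point through $Q_{AL}$, whereas Refs. [6,7] use a peak in the temperature derivative of the central bond energy. We have not proved that the two definitions give the same shifts, and the amplitudes in Theorem 2 depend on $A$. The corresponding results in three dimensions, where no free fermion description is available, remain open.

---

[1] M. E. Fisher and H. Nakanishi, J. Chem. Phys. **75**, 5857 (1981).

[2] A. O. Parry and R. Evans, Phys. Rev. Lett. **64**, 439 (1990).

[3] D. B. Abraham, Phys. Rev. Lett. **44**, 1165 (1980).

[4] A. Maciołek and J. Stecki, Phys. Rev. B **54**, 1128 (1996).

[5] J. Rogiers and J. O. Indekeu, Europhys. Lett. **24**, 21 (1993).

[6] E. Carlon and A. Drzewiński, Phys. Rev. Lett. **79**, 1591 (1997).

[7] E. Carlon and A. Drzewiński, Phys. Rev. E **57**, 2626 (1998).

[8] J. M. J. van Leeuwen and J. V. Sengers, Physica A **128**, 99 (1984).

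[9] Y. Aoun, S. Ott and Y. Velenik, arXiv:2307.03139.

[10] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996).

[11] B. M. McCoy and T. T. Wu, Phys. Rev. D **18**, 1259 (1978).

[12] G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).

[13] J. Ding, J. Song and R. Sun, arXiv:2107.09243, Theorem 1.1 and Corollary 1.3. The lower bound in (5) is the FKG inequality.

[14] H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022), Theorems 1.3 and 1.4 and Sec. 2.

[15] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[16] T. D. Schultz, D. C. Mattis and E. H. Lieb, Rev. Mod. Phys. **36**, 856 (1964).

[17] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[18] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[19] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

[20] M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. **180**, 304 (2020).
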